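\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eremk}{\hbox{}\hfill\rule{0.8ex}{0.8ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\Cs}{C_{\mathrm{stab}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tH}{\widetilde{H}}
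\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\parskip=4pt

\begin{center}
{\Large\bf Frequency-uniform, length-explicit stability analysis of\\[4pt] Maxwell problems in leaky coiled optical fibers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Simulations of fiber amplifiers require the stability constant of Maxwell's equations in a coiled step index fiber that is hundreds of wavelengths wide and millions of wavelengths long.
We study this three-dimensional problem with an impedance condition on the hull, a conducting inlet and an exact transparent condition at the outlet.
For weakly guiding, gently coiled fibers, helices included, we prove a bound that is linear in the length $L$ and independent of the wavenumber $k$.
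The constant is asymptotically at most $4L/\pi$, and this value is attained.
The jump of the permittivity may be as large as a small multiple of $k^{-2/3}$, which is optimal up to a logarithm.
The estimate extends to nonlinear signal--pump systems with saturable gain of arbitrary total size, for which we also prove existence of solutions.
No modes are used.
The key is to compare the field with its translate by a quarter wavelength, which splits it into two waves whose energy fluxes are almost definite.
\end{abstract}

\section{Introduction}

A fiber amplifier is modeled by time-harmonic Maxwell systems for a signal and a pump field, coupled by a nonlinear gain \cite{Nagaraj,HGD}.
The stability constant of the linear problem governs the fixed-point iteration for this system.
It also determines how the test norm of the discontinuous Petrov--Galerkin (DPG) method should be scaled \cite{MDH}.
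If the fiber radius is the unit of length, typical values are $k\approx10^3$ for the wavenumber and $L\approx10^5$ for the length.
A useful bound must therefore control both parameters.

Length-explicit analysis began with Melenk, Demkowicz and Henneking \cite{MDH}, who proved linear growth in $L$ for straight, closed guides, with a homogeneous filling in the Maxwell case.
A partial, perturbative result for heterogeneous fillings is given in \cite{DMBH}, and a straight acoustic guide with an impedance wall is treated in \cite{DGH}.
Our starting point is the work of Demkowicz, Halla and Melenk \cite{DHM}.
They single out the helical step index fiber with dissipative hull and transparent end as the model one would like to understand, and they analyze a scalar, two-dimensional, circular substitute.
Using a Riesz basis of modes they obtain a bound of the form $C(2+\min\{C_\beta,C_\beta'L\})^J$, where $J$ is the length of the longest Jordan chain.
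They point out that $C_\beta$ is very large in practice.
In all these results the frequency is fixed.
For helices, scalar modes are studied in \cite{GN}, and bent Maxwell fibers are simulated in \cite{MHDG}.

Bounds that are uniform in the frequency are known for the scalar, straight, homogeneous guide with impedance hull \cite{Royer}.
For Maxwell's equations they are known in star-shaped domains \cite{HMP} and for radially monotone coefficients \cite{CMS}.
A coil is not star-shaped, and a guiding core has the wrong monotonicity.
Indeed, at fixed contrast it supports whispering gallery waves \cite{PV,MS}, which destroy uniform bounds.

In this article we treat the three-dimensional Maxwell model itself.
Let $\delta$ be the relative jump of the permittivity.
We show the following.
\begin{enumerate}[nosep,label=(\alph*),leftmargin=*]
\item At each frequency, and for any contrast, the problem is well-posed with a constant $C_k$ independent of $L$ (Theorem~\ref{thm:fixed}).
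\item If the coil is gentle and $k^{2/3}\delta$ is small, the stability constant is at most $CL$ with $C$ independent of $k$ (Theorem~\ref{thm:uniform}). Curvature and torsion may vary along the fiber.
\item For long fibers with sufficiently small parameters, $C$ is arbitrarily close to $4/\pi$, for every admissible cross-section and impedance (Corollary~\ref{cor:inlet}).
\item Nonlinear signal--pump systems with arbitrary total gain are solvable and obey the same bound up to a gain factor. In the co-propagating case the fixed-point iteration reaches a small tolerance in a number of steps independent of $k$ and $L$ (Theorem~\ref{thm:gain}).
\item Neither the constant $4/\pi$ nor the exponent $2/3$ can be improved (Appendix~\ref{app:sharp}).
\end{enumerate}

Our analysis has two parts.
A transversal Rellich--Morawetz identity of the type used in \cite{HMP,CMS} shows that a field which loses little energy through the hull travels almost parallel to the axis.
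The core contributes a term of the wrong sign.
We control it by an analogue for Maxwell interfaces of Tataru's $k^{1/3}$ trace bound \cite{Tataru}, proved with a multiplier on a shrinking scale; see \cite{CT} for such multipliers in the scalar case.
We then split the field into a forward and a backward wave.
Wave splitting goes back at least to Bremmer \cite{Bremmer}.
Here it is realized by a quarter-wavelength translation, which almost commutes with the boundary condition and with the nonlinearity.

Section~\ref{sec:problem} states the problem, and Section~\ref{sec:paraxial} proves the paraxial estimate.
Passive fibers are analyzed in Section~\ref{sec:passive}.
Section~\ref{sec:gain} derives the sharp constant and includes gain.
Appendix~\ref{app:reg} proves a regularity lemma, and Appendix~\ref{app:sharp} contains the lower bounds.

\emph{Notation:}
$\|\cdot\|_O$ is the $L^2(O)$-norm; the index is omitted for the whole fiber.
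The dot product is bilinear, $\nu$ is a unit normal (outward on the hull), and $E_T$ is the tangential part of $E$.
The symbol $\nabla$ is applied piecewise, away from material interfaces, whereas $\curl$ and $\Div$ are distributional unless we work in a single piece.
Constants $C$, $c$, and those hidden in $\lesssim$, depend only on the \emph{fixed data} of Assumption~\ref{ass:data}.
Further dependencies are shown by subscripts.

\section{Formulation of the problem}\label{sec:problem}

Let $D\subset\R^2$ be the cross-section and $I_0\subset D$ the boundary of the core or cores.
We put
\[
\Omega:=D\times\R,\qquad \Omega_L:=D\times(0,L),\qquad \Sigma:=\partial D\times\R,\qquad \cI:=I_0\times\R .
\]
Points are written $(x,z)$, and $x$ is identified with $(x_1,x_2,0)$.
The components of $\Omega\setminus\cI$ are called \emph{pieces}, and $PH^s$ denotes piecewise $H^s$.
We also use the slabs $Q_j:=D\times(j,j+1)$ and $Q_j^*:=D\times(j-1,j+2)$, $j\in\mathbb Z$.

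The coil is described by a function $\kappa\colon\R\to\R^3$.
It determines a positively oriented orthonormal frame by $t_j'=(\sum_i\kappa_it_i)\times t_j$ and a center line by $\gamma'=t_3$.
Thus $\kappa_1,\kappa_2$ are curvatures and $\kappa_3$ is the twist.
Constant $\kappa$ yields helices, circles and straight fibers.
The fiber is parametrized by
\[
\Phi(x,z):=\gamma(z)+x_1t_1(z)+x_2t_2(z),\qquad D\Phi=(t_1,t_2,t_3)B,\qquad B:=I+(\kappa\times x)e_3^\top .
\]
As in \cite{DHM}, different turns do not interact, so $\Phi$ need not be injective.

\begin{assumption}\label{ass:data}
$D$ is a smooth domain contained in the unit disc, with $x\cdot\nu>0$ on $\partial D$.
The set $I_0$ is a finite union of disjoint smooth closed curves.
The impedance $\zeta>0$ is constant, and $k\ge1$.
The function $\kappa$ is smooth with $|\kappa|\le1/2$.
The permittivity $\eps\colon\Omega\to[1/K,K]$ is smooth up to the boundary of each piece.
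The derivatives of $\kappa$ and $\eps$ up to order three are bounded by $K$.
The \emph{fixed data} are $D$, $I_0$, $\zeta$ and $K$.
\end{assumption}

The physical fields obey $\curl E=ikH$ and $\curl H=-ik\eps E$ up to sources, with $H\times\nu=\zeta E_T$ on the hull.
We replace $E$ by $D\Phi^\top(E\circ\Phi)$ and likewise $H$.
This introduces the real, symmetric, uniformly positive matrices
\[
G:=(\det B)(B^\top B)^{-1},\qquad M:=\diag(\eps G,G),\qquad Z:=\zeta(\det g)^{1/2}g^{-1},
\]
where $g$ is the restriction of the quadratic form $B^\top B$ to the tangent plane of $\Sigma$.
For $U=(E,H)$ let $\cC U:=(-\curl H,\curl E)$.
Given $F\in L^2(\Omega_L)^6$, extended by zero, the problem is to find $U\in H(\curl,D\times(0,\infty))^2$ with square integrable $E_T$ on the hull such that
\begin{subequations}\label{eq:problem}
\begin{align}
\cC U-ikMU&=F&&\text{in }D\times(0,\infty),\\
H\times\nu&=ZE_T&&\text{on }\partial D\times(0,\infty),\\
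E_T&=0&&\text{on }D\times\{0\}.
\end{align}
\end{subequations}
The existence of a source-free continuation of finite energy beyond $z=L$ is the exact transparent boundary condition for $U|_{\Omega_L}$.
It is the condition from which the Dirichlet-to-Neumann operator of \cite{DHM} is derived.
Whenever we discuss \eqref{eq:problem}, we assume a straight lead-in: $\kappa=0$ and $\partial_z\eps=0$ near $z=0$.

We mostly work on the whole fiber, that is, with transparent conditions at both ends.
No lead-in is needed there.
Let $\mathcal X$ be the space of $U\in H(\curl,\Omega)^2$ with $E_T,H_T\in L^2(\Sigma)$, and define
\[
AU:=\cC U-ikMU,\qquad \dom(A):=\{U\in\mathcal X\colon H\times\nu=ZE_T\text{ on }\Sigma\}.
\]

\begin{lemma}[reflection]\label{lem:reflect}
Let $R:=\diag(1,1,-1)$, and extend the coefficients of \eqref{eq:problem} by $\kappa(-z):=R\kappa(z)$ and $\eps(x,-z):=\eps(x,z)$.
Then $A$ commutes with $(\cR U)(x,z):=(-RE,RH)(x,-z)$.
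The solutions of \eqref{eq:problem} are the restrictions of the solutions of $AU=F+\cR F$ with $U=\cR U$.
\end{lemma}
\begin{proof}
The matrices $B$, $G$, $Z$ at $-z$ arise from those at $z$ by conjugation with $R$, and a reflection changes the sign of $\curl$ and of $\times$.
This gives the first claim.
In a symmetric field the transversal part of $H$ is even and that of $E$ is odd.
Hence the symmetric extension is in $H(\curl)^2$ exactly if $E_T=0$ at $z=0$.
Its traces on $\Sigma$ are the reflected traces, because no nonzero element of $H^{-1/2}_{\rm loc}(\Sigma)$ is supported on the curve $z=0$.
\end{proof}

With $\delta:=\sup_\cI|\jump{\eps}|$, the largest jump of $\eps$, our estimates involve the two numbers
\begin{align}
\eta&:=\|\kappa\|_\infty+\|\kappa'\|_\infty+\|\eps-1\|_\infty+\|\nabla\eps\|_\infty+k^{2/3}\delta,\label{eq:eta}\\
\cV&:=\int_\R v(z)\,dz,\qquad v(z):=\sup_{|s-z|\le3}\big(|\kappa'(s)|+\|\partial_z\eps(\cdot,s)\|_\infty\big).
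\end{align}
Note that $|M-I|+|\nabla M|+|Z-\zeta I|\lesssim\eta$.
The variation $\cV$ vanishes for a uniform helical fiber.
If the helix is attached to a lead-in of fixed length, then $\cV=O(\eta)$, however many turns it has.

Let $\Cs(L)$ be the best constant in $\|U\|_{\Omega_L}\le\Cs(L)\|F\|_{\Omega_L}$ for \eqref{eq:problem}.
These norms differ from the physical ones by factors $1+O(\eta)$.
We aim at the estimate
\begin{equation}\label{eq:goal}
\Cs(L)\le\Big(\frac4\pi+\theta\Big)L\qquad\text{for }\ \eta+\cV\le\eta_0,\quad L\ge L_0,
\end{equation}
where $\theta>0$ is arbitrary and $\eta_0$, $L_0$ depend only on $\theta$ and the fixed data.

\begin{remark}
For a cladding radius of $125\,\mu$m, a wavelength near $1\,\mu$m, an index step of $10^{-3}$ and a coil radius of $10$\,cm (cf.\ \cite{MHDG}) one finds $|\kappa|\approx10^{-3}$ and $k^{2/3}\delta\approx0.15$.
Treating the core by a Neumann series would instead require smallness of $k\delta L\approx10^5$.
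Our hypothesis permits the normalized frequency $k\sqrt\delta$ to be of order $k^{2/3}$, so the number of guided modes is not bounded.
We do not compute $\eta_0$, and therefore do not certify a particular fiber.
The much larger jump between glass and coating has to be modeled by the impedance condition.
\eremk
\end{remark}

\section{Paraxial analysis}\label{sec:paraxial}

\subsection{Energy flux and local averages}

The coefficient of $\partial_z$ in $\cC$ is the symmetric matrix $J(E,H):=(H\times e_3,e_3\times E)$.
Let $\Pi^\pm$ be the orthogonal projections onto its eigenspaces for $\pm1$.
Its kernel consists of the longitudinal components $U_3:=(E_3,H_3)$, so $|U|^2=|\Pi^+U|^2+|\Pi^-U|^2+|U_3|^2$.
For $U=(E,H)$ and $V=(E',H')$ in $\mathcal X$ define
\[
P(U,V)(z):=\Re\int_DJU\cdot\ol V\,dx .
\]
Then $P(U,V)\in W^{1,1}(\R)$, so it vanishes at $\pm\infty$, and Poynting's identity reads
\begin{equation}\label{eq:poynting}
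\frac{d}{dz}P(U,V)=\Re\int_D\big(\cC U\cdot\ol V+U\cdot\ol{\cC V}\big)
-\Re\int_{\partial D}\big(E_T\cdot(\ol{H'}\times\nu)+\ol{E'_T}\cdot(H\times\nu)\big).
\end{equation}
For smooth fields this is the divergence theorem.
It extends to $\mathcal X$ after a cutoff in $z$, since on bounded Lipschitz domains smooth fields are dense among $H(\curl)$ fields with $L^2$ tangential trace \cite{BBCD}.
In particular,
\begin{equation}\label{eq:loss}
\|E_T\|_\Sigma^2\lesssim\Re\int_\Omega AU\cdot\ol U\qquad\text{for }U\in\dom(A).
\end{equation}

For $0<\sigma\le1/2$ let $\rho(z):=\sigma/(\pi\cosh\sigma z)$.
Then $\int\rho=1$, $|\rho'|\le\sigma\rho$ and $|\rho''|\le\sigma^2\rho$.
We measure fields by the local averages
\[
\av U(z):=\Big(\int_\R\rho(z-s)\,\|U(\cdot,s)\|_D^2\,ds\Big)^{1/2}.
\]
The averages $\av\cdot_\Sigma$ and $\av\cdot_\cI$ are defined in the same way with $\partial D$ and $I_0$ in place of $D$; on $\cI$ both one-sided traces are included.
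We have $\|\av U\|_\R=\|U\|$ and
\begin{equation}\label{eq:averages}
\sup\av U\lesssim\sup_j\|U\|_{Q_j},\qquad\qquad \|U\|_{\Omega_L}\lesssim\|\av U\|_{(0,L)}\quad\text{if }\sigma L\ge1 .
\end{equation}
Since $\rho$ varies by a bounded factor on each $Q_j^*$, estimates on slabs can be summed to estimates for $\av\cdot$.
For the same reason the translate $U^h(x,z):=U(x,z+h)$ satisfies $\av{U^h}\lesssim\av U$ for $|h|\le\pi$.
In the proofs of this section the point at which the averages are taken is fixed, and $\rho$ denotes the weight centered there.

\begin{lemma}\label{lem:reg}
Let $s\in\{0,1\}$ and $U\in\dom(A)$ with $\Div(\eps GE)=\Div(GH)=0$, abbreviated $\Div MU=0$.
If $\cC U\in PH^s(Q_j^*)$, then $U\in PH^{s+1}(Q_j)$ and
\[
\|U\|_{PH^{s+1}(Q_j)}\lesssim\|\cC U\|_{PH^s(Q_j^*)}+\|U\|_{Q_j^*}.
\]
\end{lemma}
This statement does not involve $k$. It is proved in Appendix~\ref{app:reg}.
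We use it to remove the rough part of the load.

\begin{lemma}\label{lem:split}
There is $\sigma_0>0$ such that the following holds for $\sigma\le\sigma_0$.
For $U\in\dom(A)$ and $F:=AU$ there is $\tU\in\dom(A)$ with $\Div M\tU=0$ such that, with $\tF:=A\tU$,
\begin{align}
\av{U-\tU}+\av{E_T-\tE_T}_\Sigma+\av\tF+k^{-1}\av{\nabla\tF}&\lesssim\av F,\label{eq:split1}\\
\av\tU+k^{-1}\av{\nabla\tU}+k^{-2}\av{\nabla^2\tU}&\lesssim\av U+\av F=:\nn .\label{eq:split2}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1:} For $t>0$ the operator $A+tM\colon\dom(A)\to L^2(\Omega)^6$ is bijective.
Indeed, with $\mu:=t-ik$, elimination of $H$ leads to the form
\[
\mu(\eps GE,E')_\Omega+\mu^{-1}(G^{-1}\curl E,\curl E')_\Omega+(ZE_T,E_T')_\Sigma ,
\]
which is coercive because $\Re\mu>0$ and $\Re\mu^{-1}>0$.

\emph{Step 2:} Let $p\in H_0^1(\Omega)^2$ solve $\Div(M\nabla p)=\Div F$.
Testing with $\rho p$ and using Poincar\'e's inequality on $D$ gives $\av{\nabla p}\lesssim\av F$ for small $\sigma$.
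The field $U_a:=(i/k)\nabla p$ lies in $\dom(A)$, has zero tangential traces and satisfies $AU_a=M\nabla p$.

\emph{Step 3:} Let $U_b:=(A+kM)^{-1}(F-M\nabla p)$, so that $\Div MU_b=0$.
Integrating \eqref{eq:poynting} for $P(U_b,U_b)$ against $\rho$ yields
\[
k\av{U_b}^2+\av{E_{b,T}}_\Sigma^2\lesssim\av F\av{U_b}+\sigma\av{U_b}^2 .
\]
For small $\sigma$ we get $k\av{U_b}+\av{E_{b,T}}_\Sigma+\av{\cC U_b}\lesssim\av F$, and Lemma~\ref{lem:reg} gives $\av{\nabla U_b}\lesssim\av F$.
Put $\tU:=U-U_a-U_b$.
Then $\tF=kMU_b$ is divergence free, hence so is $M\tU$, and \eqref{eq:split1} holds.
Since $\cC\tU=ikM\tU+\tF$, Lemma~\ref{lem:reg} with $s=0$ and then $s=1$ gives \eqref{eq:split2}.
\end{proof}

In each piece the physical counterpart of $\tU$ satisfies $\Div H=0$ and $\Div E=-E\cdot\nabla\eps/\eps$.
The identity $\Delta=\nabla\Div-\curl\curl$ therefore gives a Helmholtz equation for its Cartesian components, coupled only through lower order terms.
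The Laplacian transforms into $(\det B)^{-1}\Div G\nabla$, and $D\Phi$ has two bounded derivatives.
Thus every component $u$ of $\tU$ satisfies, in each piece,
\begin{equation}\label{eq:helm}
\Div(G\nabla u)+k^2bu=r,\qquad b:=\eps\det B,\qquad |r|\lesssim|\nabla\tU|+k|\tU|+|\nabla\tF|+k|\tF| .
\end{equation}
In particular $\av r\lesssim k\nn$.

\subsection{The trace on the core boundary}

The standard trace inequality $\av u_\cI^2\lesssim k\av u^2+k^{-1}\av{\nabla u}^2$ gives
\begin{equation}\label{eq:crude}
\av\tU_\cI^2+k^{-2}\av{\nabla\tU}_\cI^2+\av\tF_\cI^2\lesssim k\,\nn^2 .
\end{equation}
The next lemma improves this and is the origin of the exponent in \eqref{eq:eta}.

\begin{lemma}\label{lem:trace}
If $k^{2/3}\delta\le1$, the field of Lemma~\ref{lem:split} satisfies $\av\tU_\cI^2\lesssim k^{2/3}\nn^2$.
\end{lemma}
\begin{proof}
We drop the tildes and put $\tau:=k^{-2/3}$.

\emph{Step 1: (Jumps.)}
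On $\cI$ the tangential traces of $E$, $H$ and the normal traces of $\eps GE$, $GH$ are continuous.
Marking the two sides by $\pm$, we obtain
\begin{equation}\label{eq:jump}
\jump H=0,\qquad \jump E=-\jump\eps\,\frac{GE_-\cdot\nu}{\eps_+G\nu\cdot\nu}\,\nu .
\end{equation}
So the tangential derivatives of $U$ jump by $O(\delta|\nabla U|+|U|)$, where absolute values on $\cI$ include both traces.
The map $a\mapsto(\nu\times a,G\nu\cdot a)$ is injective.
Hence $\partial_\nu E$ is a linear function, with continuous coefficients, of $\curl E$, $\Div(GE)$, $E$ and the tangential derivatives of $E$.
The same holds for $H$.
In each piece $\Div(GE)=O(|E|)$ and $\Div(GH)=0$.
Moreover $\jump{\cC U}=O(k\delta|U|+|F|)$.
Therefore $|\jump{\nabla U}|\lesssim\delta|\nabla U|+(k\delta+1)|U|+|F|$.
By \eqref{eq:crude}, each component $u$ satisfies
\begin{equation}\label{eq:fluxjump}
\tau^{-1}\int_\cI\rho\,\big|\jump{(G\nu\cdot\nabla u)\ol u}\big|\lesssim\tau^{-1}(\delta k^2+k)\,\nn^2\lesssim k^2\nn^2 .
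\end{equation}

\emph{Step 2: (A boundary layer multiplier.)}
For a real vector field $Y$ put $\mathcal Yu:=Y\cdot\nabla u+\frac12(\Div Y)u$.
By the product rule, \eqref{eq:helm} implies in each piece
\begin{align}
\Re(r\,\ol{\mathcal Yu})={}&\Div\Re\Big[G\nabla u\,\ol{\mathcal Yu}-\tfrac12\big(G\nabla u\cdot\nabla\ol u-k^2b|u|^2\big)Y\Big]
-\Re\sum_{i,j}(G\nabla u)_i\,\partial_iY_j\,\partial_j\ol u\notag\\
&-\tfrac12\Re\big(\ol u\,G\nabla u\cdot\nabla\Div Y\big)
+\tfrac12(Y\cdot\nabla G)\nabla u\cdot\nabla\ol u-\tfrac12k^2(Y\cdot\nabla b)|u|^2 .\label{eq:rellich}
\end{align}
Let $d(x):=\operatorname{dist}(x,I_0)$.
Fix a cutoff $\chi(x)$ that equals one near $I_0$ and is supported in a tubular neighborhood of $I_0$ inside $D$.
We choose
\[
Y:=\rho\chi^2\varphi(d)\,G\nabla d,\qquad \varphi(d):=1-e^{-d/\tau},
\]
and write $u_d:=G\nabla d\cdot\nabla u$ and $T:=\int_\Omega\rho\chi^2\varphi'(d)|u_d|^2$.
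Since $0<\varphi'\le\tau^{-1}$ and $\varphi''=-\varphi'/\tau$,
\begin{align*}
\sum_{i,j}(G\nabla u)_i\,\partial_iY_j\,\partial_j\ol u&=\rho\chi^2\varphi'|u_d|^2+O(\rho|\nabla u|^2),\\
|\ol u\,G\nabla u\cdot\nabla\Div Y|&\lesssim\tau^{-1}\rho\chi^2\varphi'|u||u_d|+\tau^{-1}\rho|u||\nabla u|,
\end{align*}
and $|\mathcal Yu|\lesssim\rho(|\nabla u|+\tau^{-1}|u|)$.
On both sides of $\cI$ we have $Y=0$ and $\Div Y=\tau^{-1}\rho\,G\nu\cdot\nu$.
When \eqref{eq:rellich} is integrated and summed over the pieces, the boundary terms are therefore bounded by \eqref{eq:fluxjump}.
Using $\tau^{-1}\le k$ we find $T\lesssim k^2\nn^2+\tau^{-3/2}\nn\,T^{1/2}$.
As $\tau^{-3/2}=k$, this gives $T\lesssim k^2\nn^2$.

\emph{Step 3:}
Apply the divergence theorem in each piece to $\rho\chi^2e^{-d/\tau}|u|^2G\nabla d$.
Since $e^{-d/\tau}=\tau\varphi'$,
\[
\av u_\cI^2\lesssim\tau^{-1}\av u^2+\tau\int_\Omega\rho\chi^2\varphi'|u||u_d|
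\lesssim\tau^{-1}\nn^2+\tau^{1/2}\nn\,T^{1/2}\lesssim k^{2/3}\nn^2 .\qedhere
\]
\end{proof}

\subsection{The paraxial estimate}

A superposition of plane waves traveling along $\pm e_3$ satisfies $U_3=0$ and $U^h=e^{ikhJ}U$.
We show that every field has these properties approximately, up to the local load and the local loss through the hull.

\begin{theorem}\label{thm:paraxial}
For every $\theta>0$ there are $\sigma\in(0,\sigma_0]$ and $C_\theta>0$ with the following property.
If $\eta\le\sigma$, $0<h\le\pi/k$, $U\in\dom(A)$ and $F=AU$, then on all of $\R$
\begin{equation}\label{eq:paraxial}
\av{U_3}+\av{U^h-e^{ikhJ}U}\le\theta\av U+C_\theta\big(\av{E_T}_\Sigma+\av F\big).
\end{equation}
\end{theorem}
\begin{proof}
Let $\tU$, $\tF$, $\nn$ be as in Lemma~\ref{lem:split}, and put $\ell:=\av{E_T}_\Sigma+\av F$.

\emph{Step 1: (Longitudinal components.)}
Let $a$ be a real symmetric matrix field, $\Div(aV)=0$, and $Y$ a real vector field.
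Put $\mathcal T(a,V):=\Re[(Y\cdot\ol V)aV-\frac12(aV\cdot\ol V)Y]$.
In each piece,
\[
\Div\mathcal T(a,V)=\Re\sum_{i,j}(aV)_i\,\partial_iY_j\,\ol{V_j}-\tfrac12(aV\cdot\ol V)\Div Y-\tfrac12(Y\cdot\nabla a)V\cdot\ol V+\Re(aV\times Y)\cdot\curl\ol V .
\]
We take $Y:=\rho\,x$ and $\mathcal T:=\mathcal T(\eps G,\tE)+\mathcal T(G,\tH)$.
Insert Maxwell's equations into the two terms containing a curl.
The part with a factor $k$ is the real part of
\[
-ik\big[(\eps G\tE\times Y)\cdot\ol{G\tH}+(\ol{\eps G\tE}\times Y)\cdot G\tH\big],
\]
which vanishes because the bracket is real.
For $a=I$ and constant $\rho$, the remaining terms equal $-\rho|V_3|^2$.
Since $\eta\le\sigma$, we obtain
\[
\Div\mathcal T=-\rho|\tU_3|^2+O\big(\sigma\rho|\tU|^2+\rho|\tU||\tF|\big).
\]
On $\Sigma$ we have
\[
\mathcal T(I,V)\cdot\nu=\rho\Big[\tfrac12(x\cdot\nu)\big(|V\cdot\nu|^2-|V_T|^2\big)+\Re(x\cdot\ol{V_T})(V\cdot\nu)\Big].
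\]
Now $x\cdot\nu\ge c>0$ and $|\tH_T|\lesssim|\tE_T|$.
For small $\sigma$ the positive normal term absorbs the normal parts of the mixed term and of the error caused by $M-I$.
Hence $\mathcal T\cdot\nu\ge-C\rho|\tE_T|^2$ on $\Sigma$.
On $\cI$, \eqref{eq:jump} gives $|\jump{\mathcal T}|\lesssim\delta\rho|\tU|^2$.
The divergence theorem, \eqref{eq:split1} and Lemma~\ref{lem:trace} now yield
\begin{equation}\label{eq:U3}
\av{\tU_3}^2\lesssim\av{\tE_T}_\Sigma^2+\delta\av\tU_\cI^2+\sigma\nn^2+\nn\av F\lesssim\sigma\nn^2+\sigma^{-1}\ell^2 .
\end{equation}

\emph{Step 2: (Their gradients.)}
In each piece, $\av{\nabla u}\lesssim s\av{\nabla^2u}+s^{-1}\av u$ for $0<s\le1$.
With $s:=\sigma^{1/4}/k$, the bounds \eqref{eq:split2} and \eqref{eq:U3} give
\begin{equation}\label{eq:gradU3}
\av{\tU_3}+k^{-1}\av{\nabla\tU_3}\lesssim\sigma^{1/4}\nn+\sigma^{-3/4}\ell .
\end{equation}

\emph{Step 3: (Translation.)}
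The identity $\partial_zV=\curl V\times e_3+\nabla V_3$ and Maxwell's equations show that
\[
\partial_z\tU=ikJ\tU+W,\qquad |W|\lesssim|\nabla\tU_3|+k\sigma|\tU|+|\tF| .
\]
The pieces are cylinders, so we may integrate along lines parallel to the axis:
\[
\tU^h-e^{ikhJ}\tU=\int_0^he^{ik(h-s)J}W(\cdot,\cdot+s)\,ds .
\]
The exponential is unitary and $h\le\pi/k$.
Hence $\av{\tU^h-e^{ikhJ}\tU}\lesssim k^{-1}\av W$, which is also bounded by the right-hand side of \eqref{eq:gradU3}.
Finally we replace $\tU$ by $U$ using \eqref{eq:split1}, and choose $\sigma$ so small that $C\sigma^{1/4}\le\theta$.
\end{proof}

\section{Stability analysis for passive fibers}\label{sec:passive}

We first settle well-posedness. This needs no smallness of $\eta$ or $\cV$.

\begin{theorem}\label{thm:fixed}
Under Assumption~\ref{ass:data}, $A\colon\dom(A)\to L^2(\Omega)^6$ is bijective and $\|A^{-1}\|\le C_k$.
Consequently \eqref{eq:problem} is uniquely solvable, and $\Cs(L)\le C_k$ for all $L$.
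\end{theorem}
\begin{proof}
\emph{Step 1:} We claim that all $U\in\dom(A)$ with $\Div MU=0$ satisfy
\begin{equation}\label{eq:obs}
\|U\|_{Q_j}^2\le\tfrac16\|U\|_{Q_j^*}^2+C_k\big(\|AU\|_{Q_j^*}^2+\|E_T\|_{\partial D\times(j,j+1)}^2\big).
\end{equation}
Otherwise, after translation to $j=0$, there are admissible coefficients and fields $U_n$ with $\|U_n\|_{Q_0}=1$ and $\|U_n\|_{Q_0^*}^2\le6$ for which the bracket tends to zero.
By Lemma~\ref{lem:reg} the $U_n$ are bounded in $PH^1(Q_0)$.
Along a subsequence they converge in $L^2(Q_0)$, and the coefficients converge piecewise in $C^2$.
The limit $U\ne0$ solves a homogeneous Maxwell system on $Q_0$ with $E_T=H_T=0$ on the hull.

Extend $U$ by zero across the hull, and extend the coefficients as $C^2$ functions.
The extension is again a solution.
As in \eqref{eq:helm}, its Cartesian components satisfy $|\Delta U|\le C_k(|U|+|\nabla U|)$ away from $\cI$.
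A solution of this inequality that vanishes on an open subset of a connected open set vanishes identically \cite{Aronszajn}.
Thus $U=0$ in the outermost piece.
The tangential traces on the adjacent interfaces then vanish, and we repeat the argument piece by piece, as in \cite{BCT}.
This gives $U=0$, a contradiction.

\emph{Step 2:} Summing \eqref{eq:obs} over $j$ and using \eqref{eq:loss} gives $\|U\|\le C_k\|AU\|$ if $\Div MU=0$.
By \eqref{eq:split1}, squared and integrated over $\R$, this extends to all of $\dom(A)$.
Hence the inverses $(A+tM)^{-1}$ from the proof of Lemma~\ref{lem:split} are uniformly bounded as $t\to0$.
So $A=(I-tM(A+tM)^{-1})(A+tM)$ is bijective.
The last assertion follows from Lemma~\ref{lem:reflect}.
\end{proof}

The constant $C_k$ plays the role of $C_\beta$ in \cite{DHM}.
It can be exponentially large in the normalized frequency, by Theorem~\ref{thm:sharp}\,(i).
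The next estimate does not depend on the frequency.

\begin{theorem}\label{thm:uniform}
There are $\eta_1,C>0$, depending only on the fixed data, such that for $\eta\le\eta_1$ and $\cV<\infty$ the solution of $AU=F$ satisfies
\begin{equation}\label{eq:uniform}
\sup_j\|U\|_{Q_j}\le Ce^{C\cV}\sum_j\|F\|_{Q_j}.
\end{equation}
In particular, $\Cs(L)\le\min\{C_k,\,Ce^{C\cV}L\}$ for all $L\ge1$.
\end{theorem}
\begin{proof}
Fix $\sigma$ from Theorem~\ref{thm:paraxial} with $\theta=1/2$, and let $\eta_1\le\sigma$.
Put $h:=\pi/(2k)$, $\mathsf U:=\sup\av U<\infty$ and $\mathsf F:=\sum_j\|F\|_{Q_j}$.
As $\sigma$ is fixed, $\sup_j\|U\|_{Q_j}\lesssim\mathsf U$.
By \eqref{eq:loss},
\begin{equation}\label{eq:data}
\|E_T\|_\Sigma^2+\sup\big(\av{E_T}_\Sigma^2+\av F^2\big)\lesssim\mathsf F\mathsf U+\mathsf F^2=:\mathsf D .
\end{equation}
We estimate the correlation $q:=P(U,-iU^h)$ from below and from above.

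\emph{Step 1:} We have $-ie^{i\pi J/2}=J-i(I-J^2)$, and $JU$ is orthogonal to $(I-J^2)U$.
Hence
\[
\rho*q\ge\av U^2-\av{U_3}^2-\av U\av{U^h-e^{ikhJ}U}\ge\tfrac12\av U^2-C\av U\mathsf D^{1/2}
\]
by \eqref{eq:paraxial}. Therefore $\av U^2\le4\rho*q+C\mathsf D$.

\emph{Step 2:} The translate solves $\cC U^h=ikM^hU^h+F^h$.
In \eqref{eq:poynting} the terms with a factor $k$ thus cancel up to $k(M^h-M)$.
By \eqref{eq:data}, the source and boundary terms have total integral $O(\mathsf D)$.
With $f(t):=\|U(\cdot,t)\|_D^2+\|U^h(\cdot,t)\|_D^2$ we get
\[
q(s)\lesssim\mathsf D+\int_{-\infty}^s\mu(t)f(t)\,dt,\qquad \mu(t):=k\|(M^h-M)(\cdot,t)\|_\infty .
\]
Because $kh\le\pi$ and $h\le\pi/2$,
\begin{equation}\label{eq:mu}
\mu(t)\lesssim v(z)\le\eta\qquad\text{for }t\in[z,z+1].
\end{equation}
By Fubini's theorem, $\int_{-\infty}^z\mu f\lesssim\int_{-\infty}^zv\av U^2$.
Since $\int_t^\infty\rho\lesssim\rho(t)$ for $t\ge0$, we also have
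\[
\int_z^\infty\rho(z-s)\int_z^s\mu f\,dt\,ds\lesssim\eta\av U(z)^2 .
\]

\emph{Step 3:} Combining the two steps gives
\[
\av U(z)^2\lesssim\mathsf D+\eta\av U(z)^2+\int_{-\infty}^zv\av U^2 .
\]
For small $\eta_1$, Gronwall's lemma yields $\mathsf U^2\le Ce^{C\cV}(\mathsf F\mathsf U+\mathsf F^2)$, and \eqref{eq:uniform} follows.
The bound for $\Cs$ is a consequence of Lemma~\ref{lem:reflect} and the Cauchy--Schwarz inequality.
\end{proof}

Exponential dependence on the variation of the coefficients is familiar from the one-dimensional Helmholtz equation \cite{GS}.

\section{Stability analysis including nonlinear gain}\label{sec:gain}

We now consider $m$ fields with wavenumbers $1\le k_1\le\dots\le k_m\le3k_1$, and count $m$ among the fixed data.
Thus $U$ has values in $(\mathbb C^6)^m$, the operator $A$ acts on the $l$-th field with $k=k_l$, and $\eta$ is defined with $k=k_m$.
Put
\[
h:=\frac{\pi}{k_1+k_m},\qquad \Theta:=\diag(k_1h,\dots,k_mh),\qquad c_*:=\big(1-\max_l|\cos k_lh|\big)^{-1/2}.
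\]
Then $k_lh\in[\pi/4,3\pi/4]$ and $|(\sin\Theta)^{-1}|\le c_*<2$.
For a single field $c_*=1$.
For the wavelengths $1064$\,nm and $976$\,nm of \cite{HGD}, $c_*<1.04$.

\subsection{Decoupling the two directions}

For any field $V$ we define its forward and backward parts by
\begin{equation}\label{eq:pm}
V^\pm:=\pm(2i\sin\Theta)^{-1}\big(V^h-e^{\mp i\Theta}V\big).
\end{equation}
Then $V=V^++V^-$.
For real $\vartheta$ we have $|a-e^{-i\vartheta}b|^2+|a-e^{i\vartheta}b|^2\le2(1+|\cos\vartheta|)(|a|^2+|b|^2)$, and therefore
\begin{equation}\label{eq:pmnorm}
\|V^+\|^2+\|V^-\|^2\le c_*^2\|V\|^2 .
\end{equation}
On $L^2(0,L)$ we use the Volterra operators $\cK^+f(z):=\int_0^zf$ and $\cK^-f(z):=\int_z^Lf$.
They preserve positivity, and $\|\cK^\pm\|=2L/\pi$ and $\|(\cK^\pm)^n\|\le L^n/n!$.

\begin{lemma}\label{lem:oneway}
For every $\theta>0$ there are $\sigma,\eta_0>0$ and $L_0\ge1/\sigma$ with the following property.
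Let $\eta+\cV\le\eta_0$ and $L\ge L_0$, let $S\in L^2$ be supported in $\ol{\Omega_L}$, and let $U:=A^{-1}S$.
Then there is $e\ge0$ with $\|e\|_{(0,L)}\le\theta L\|S\|$ such that
\begin{align}
\av{U^\pm}&\le\cK^\pm\av{S^\pm}+e\qquad\text{on }(0,L),\label{eq:oneway}\\
\|U\|_{\Omega_L}&\le\big(\|\av{U^+}\|_{(0,L)}^2+\|\av{U^-}\|_{(0,L)}^2\big)^{1/2}+\theta L\|S\|.\label{eq:recombine}
\end{align}
\end{lemma}
\begin{proof}
It suffices to prove the claims for $\theta<1$ with $C\theta^{1/2}$ in place of $\theta$.
We take $\sigma$ from Theorem~\ref{thm:paraxial}, then $\eta_0\le\min\{\sigma,\theta,\eta_1\}$, and finally $L_0$ large.
Let $X:=L^{1/2}\|S\|$.
By Theorem~\ref{thm:uniform}, \eqref{eq:loss} and \eqref{eq:averages},
\begin{equation}\label{eq:X}
\sup_j\|U\|_{Q_j}+\sup\av U+\sup\av{U^\pm}+\|E_T\|_\Sigma\lesssim X
\end{equation}
with a constant independent of $\theta$ and $\sigma$.
Put $e_0:=\theta\av U+C_\theta(\av{E_T}_\Sigma+\av S)$.
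For large $L_0$,
\[
\|e_0\|_{(0,L)}\lesssim\theta L^{1/2}X+C_\theta X\lesssim\theta L^{1/2}X .
\]

\emph{Step 1: (The fluxes are almost definite.)}
Replacing $U^h$ by $e^{i\Theta J}U$ in \eqref{eq:pm} produces $\Pi^\pm U+O(|U_3|)$.
So Theorem~\ref{thm:paraxial} gives
\begin{equation}\label{eq:close}
\av{U_3}+\av{U^\pm-\Pi^\pm U}\lesssim e_0 .
\end{equation}
Let $P^\pm:=\rho*P(U^\pm,U^\pm)$.
The symmetric matrix $I\mp J$ has norm $2$ and annihilates $\Pi^\pm U$.
Hence
\begin{equation}\label{eq:definite}
\av{U^\pm}^2\mp P^\pm\le2\av{U^\pm-\Pi^\pm U}^2\lesssim e_0^2 .
\end{equation}

\emph{Step 2: (The fluxes almost decrease.)}
The field $U^\pm=(E^\pm,H^\pm)$ belongs to $\mathcal X$.
For each wavenumber, and with $\mu$ as in \eqref{eq:mu}, it satisfies
\[
\cC U^\pm-ikMU^\pm=S^\pm+O(\mu|U^h|),\qquad H^\pm\times\nu=ZE_T^\pm+O(\eta|E_T^h|).
\]
We insert this into \eqref{eq:poynting}.
Since $Z$ is positive, Young's inequality bounds the boundary contribution from above by $C\eta^2\|E_T^h\|_{\partial D}^2$.
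After convolution with $\rho$, \eqref{eq:mu} and \eqref{eq:X} give
\begin{equation}\label{eq:decrease}
(P^\pm)'\le2\av{S^\pm}\av{U^\pm}+r,\qquad \|r\|_{L^1(\R)}\lesssim(\cV+\eta^2)X^2\lesssim\theta X^2 .
\end{equation}

\emph{Step 3:}
The function $\av{S^\pm}$ decays exponentially away from $(0,L)$.
Its integral over $\R\setminus(0,L)$ is at most $C_\sigma\|S\|\le\theta X$ for large $L_0$.
Moreover $\int_0^L\av{S^\pm}e_0\lesssim\theta X^2$.
Let $y:=\max\{P^+,0\}^{1/2}$, so that $\av{U^+}\le y+Ce_0$ by \eqref{eq:definite}.
Integrating \eqref{eq:decrease} from $-\infty$ gives, for $z\in(0,L)$,
\[
y(z)^2\le C\theta X^2+2\int_0^z\av{S^+}y=:w(z).
\]
Since $(w^{1/2})'\le\av{S^+}$, we get $y\le\cK^+\av{S^+}+C\theta^{1/2}X$.
This is \eqref{eq:oneway} for $U^+$ with $e:=C(\theta^{1/2}X+e_0)$.
For $U^-$ we argue in the same way, starting from $-P^-(z)=\int_z^\infty(P^-)'$.

\emph{Step 4:}
By \eqref{eq:X} and the exponential decay of $\rho$,
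\[
\|U\|_{\Omega_L}^2\le\|\av U\|_{(0,L)}^2+\int_0^L\|U(\cdot,s)\|_D^2\int_{\R\setminus(0,L)}\rho(z-s)\,dz\,ds\le\|\av U\|_{(0,L)}^2+C_\sigma X^2 .
\]
By \eqref{eq:close}, $\av U\le(\av{U^+}^2+\av{U^-}^2)^{1/2}+Ce_0$.
This proves \eqref{eq:recombine} for large $L_0$.
\end{proof}

\subsection{Stability analysis}

The amplifier problem is to find $U\in\dom(A)$ such that
\begin{equation}\label{eq:nonlinear}
AU=F+N(U),\qquad N(U)(x,z):=N(x,z,U(x,z)).
\end{equation}

\begin{assumption}\label{ass:gain}
The map $N\colon\Omega\times(\mathbb C^6)^m\to(\mathbb C^6)^m$ is measurable and vanishes for $z\notin(0,L)$.
There are $\Gamma\ge0$ and $w_j\ge0$ such that, for all arguments,
\begin{enumerate}[nosep,label=(\roman*),leftmargin=*]
\item $|N(x,z,u)-N(x,z,u')|\le(\Gamma/L)|u-u'|$;
\item $N(x,z,e^{i\Xi}u)=e^{i\Xi}N(x,z,u)$ for all real $\Xi=\diag(\xi_1,\dots,\xi_m)$, and hence $N(x,z,0)=0$;
\item $|N(x,z+h,u)-N(x,z,u)|\le w_j|u|$ for $z\in(j,j+1)$.
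\end{enumerate}
We put $\cW:=\sum_jw_j$.
\end{assumption}

The number $\Gamma$ bounds the total logarithmic gain and is \emph{not} assumed to be small.
Smallness of $\cW$ excludes gratings built into the medium.
The main example is a saturable gain of the rational type produced by steady rate equations (cf.\ \cite{Drake}), with the intensities taken to be $|E_n|^2$.
In physical variables the $l$-th field then has the source $(g_lE_l,0)$ with
\[
g_l=\frac1L\cdot\frac{a_l(x)+\sum_nb_{ln}(x)|E_n|^2}{1+\sum_nc_n|E_n|^2},\qquad a_l,b_{ln}\in L^\infty(D),\quad c_n>0 .
\]
Here $\Gamma$ is independent of $L$ and $k$, and $\cW\lesssim\Gamma(1+\cV)/L$.

\begin{theorem}\label{thm:gain}
Let $\Gamma\ge0$ and $\theta>0$.
There are $\eta_0,L_0>0$, depending only on $\Gamma$, $\theta$ and the fixed data, such that the following holds.
Let Assumption~\ref{ass:gain} be satisfied with $\eta+\cV+\cW\le\eta_0$ and $L\ge L_0$, and let $F\in L^2$ be supported in $\ol{\Omega_L}$.
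\begin{enumerate}[nosep,label=(\roman*),leftmargin=*]
\item Problem \eqref{eq:nonlinear} has a solution, and every solution satisfies
\begin{equation}\label{eq:gain}
\|U\|_{\Omega_L}\le\Big(\frac2\pi+\theta\Big)c_*e^{c_*\Gamma}L\,\|F\| .
\end{equation}
In particular the solution is unique if $N$ is linear or if $F=0$.
\item Let $U^{(0)}:=0$ and $AU^{(n+1)}=F+N(U^{(n)})$.
For every solution $U$ and all $n$,
\begin{equation}\label{eq:picard}
\|U-U^{(n)}\|_{\Omega_L}\le C_\Gamma L\Big[\Big(\frac{(2\Gamma)^n}{n!}+\theta\Big)\|F\|+\|F^-\|\Big].
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:oneway} with a small $\theta$ and prove the claims with $C_\Gamma\theta$ in place of $\theta$.
Let $\lambda:=c_*\Gamma/L$, and let $w:=w_j$ on $Q_j$.

\emph{Step 1: (The gain respects the splitting.)}
By Assumption~\ref{ass:gain}\,(ii),
\[
N(V)^h-e^{\mp i\Theta}N(V)=\big[N(x,z+h,V^h)-N(x,z,V^h)\big]+\big[N(x,z,V^h)-N(x,z,e^{\mp i\Theta}V)\big].
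\]
Since $|V^h-e^{\mp i\Theta}V|\le2|V^\pm|$, we obtain the pointwise bound
\begin{equation}\label{eq:Npm}
|N(V)^\pm|\le\lambda|V^\pm|+w|V^h| .
\end{equation}

\emph{Step 2: (A priori bound.)}
Let $U^{(n)}$ be either the sequence in (ii) or a constant sequence equal to a solution.
In both cases $AU^{(n+1)}=S_n:=F+N(U^{(n)})$.
Put $Y_n:=L\max_{i\le n}\|S_i\|$.
Summing over slabs and using Theorem~\ref{thm:uniform}, we find for small $\eta_0$
\[
\|\av{w\,(U^{(n)})^h}\|_{L^1(\R)}\le C_\sigma\cW L^{-1/2}Y_n\le\theta L^{-1/2}Y_n .
\]
Hence \eqref{eq:oneway} and \eqref{eq:Npm} show that $y_n^\pm:=\av{(U^{(n)})^\pm}$ satisfies
\[
y_{n+1}^\pm\le\cK^\pm\av{F^\pm}+\lambda\cK^\pm y_n^\pm+e_n,\qquad \|e_n\|_{(0,L)}\le2\theta Y_n .
\]
We iterate this inequality.
The term $(\lambda\cK^\pm)^{n+1}y_0^\pm$ is zero in the first case and tends to zero in the second.
The operator $\sum_{i\ge0}\lambda^i(\cK^\pm)^{i+1}$ has the kernel of $\cK^\pm$ multiplied by $e^{\lambda|z-s|}\le e^{c_*\Gamma}$.
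Therefore, in both cases,
\begin{equation}\label{eq:ybound}
\|y_{n+1}^\pm\|_{(0,L)}\le e^{c_*\Gamma}\Big(\frac{2L}\pi\|F^\pm\|+2\theta Y_n\Big).
\end{equation}
By \eqref{eq:pmnorm} and \eqref{eq:recombine},
\[
\|U^{(n+1)}\|_{\Omega_L}\le\frac2\pi c_*e^{c_*\Gamma}L\|F\|+C_\Gamma\theta Y_n .
\]
As $L\|S_i\|\le L\|F\|+\Gamma\|U^{(i)}\|_{\Omega_L}$, we get $Y_n\le C_\Gamma L\|F\|+C_\Gamma\theta Y_n$.
For small $\theta$ this gives $Y_n\le C_\Gamma L\|F\|$ and proves \eqref{eq:gain}.

\emph{Step 3: (Existence.)}
Regard $A^{-1}$ as an operator on $L^2(\Omega_L)$.
Write $A^{-1}=T_0+T_1$, where $T_0$ maps the load to the field $U_a$ from the proof of Lemma~\ref{lem:split}.
Then $\|T_0\|\le C$.
By that proof and Theorem~\ref{thm:fixed}, $T_1$ is bounded into $PH^1(\Omega_L)$, hence compact.
Choose $L_0\ge2C\Gamma$.
For $S'\in L^2(\Omega_L)$ and $t\in[0,1]$ the contraction principle gives a unique solution $S=:\Psi(S',t)$ of
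\[
S=t\big(F+N(T_0S+T_1S')\big).
\]
It depends continuously on $(T_1S',t)$.
So $\Psi$ is continuous and compact, and $\Psi(\cdot,0)=0$.
If $S=\Psi(S,t)$, then $A^{-1}S$ solves \eqref{eq:nonlinear} with the data $tF$ and $tN$.
By Step~2 all such $S$ lie in one bounded set.
These are the hypotheses of the Leray--Schauder theorem \cite[Thm.~11.6]{GT}, which provides a fixed point of $\Psi(\cdot,1)$.

\emph{Step 4: (The iteration.)}
Let $V_n:=U-U^{(n)}$ and $\Lambda:=L(\|F^-\|+\theta\|F\|)$.
Applying \eqref{eq:ybound} to both sequences gives $\|\av{V_n^-}\|_{(0,L)}\le C_\Gamma\Lambda$ and $\|\av{V_0^+}\|_{(0,L)}\le C_\Gamma L\|F\|$.
The load $S:=AV_{n+1}=N(U)-N(U^{(n)})$ satisfies $|S|\le(\Gamma/L)|V_n|$ and $\|S\|\le C_\Gamma\|F\|$.
Moreover $\av{S^+}\le2^{-1/2}(1+e^{\sigma h/2})\av S\le2\av S$.
Hence \eqref{eq:oneway} yields
\[
\av{V_{n+1}^+}\le\frac{2\Gamma}L\cK^+\av{V_n^+}+e_n',\qquad \|e_n'\|_{(0,L)}\le C_\Gamma\Lambda .
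\]
Iteration gives $\|\av{V_n^+}\|_{(0,L)}\le C_\Gamma\big((2\Gamma)^nL\|F\|/n!+\Lambda\big)$.
Now \eqref{eq:picard} follows from \eqref{eq:averages}.
\end{proof}

\begin{corollary}\label{cor:inlet}
Under the hypotheses of Theorem~\ref{thm:gain}, with adjusted $\eta_0$ and $L_0$, problem \eqref{eq:problem} with right-hand side $F+N(U)$ has a solution.
Every solution satisfies
\[
\|U\|_{\Omega_L}\le\Big(\frac4\pi+\theta\Big)c_*e^{2c_*\Gamma}L\,\|F\|_{\Omega_L}.
\]
For $m=1$ and $N=0$ this is \eqref{eq:goal}.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:reflect} and extend $N$ so that it commutes with $\cR$.
After a translation, the extended problem satisfies Assumption~\ref{ass:gain} with $2L$, $2\Gamma$ and $C(\cW+\Gamma/L)$ in place of $L$, $\Gamma$ and $\cW$.
This gives the bound.
Since $T_0$ and $T_1$ commute with $\cR$, Step~3 above can be carried out among symmetric fields.
\end{proof}

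\begin{remark}[on the bound \eqref{eq:picard}]
The term $\|F^-\|$ is small if the $l$-th load is $e^{ik_lz}$ times an envelope that varies slowly over a wavelength.
For such co-propagating loads no contraction property is needed, which would require small total gain.
Because of the term $\theta\|F\|$, however, \eqref{eq:picard} gives convergence and uniqueness only up to a small relative error.
We do not claim exact uniqueness for nonlinear gain of large size.
\eremk
\end{remark}

\begin{remark}[DPG]
By \cite[Sec.~2]{MDH}, the ultraweak formulation with test norm $(\|A^*V\|^2+\beta^2\|V\|^2)^{1/2}$ has inf-sup constant at least $(1+\beta^2\Cs^2)^{-1/2}$, and the envelope ansatz does not change $\Cs$.
Taking $\theta=0.05$ in \eqref{eq:goal} shows that the choice $\beta=1/L$ gives an inf-sup constant above $0.6$, independently of $k$.
\eremk
\end{remark}

\appendix

\section{Piecewise regularity}\label{app:reg}

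Results like Lemma~\ref{lem:reg} are known; see \cite{Weber,MW}.
We include a proof because we need a local version with uniform constants.
It rests on the following local statement for scalar equations \cite[Thms.~4.18, 4.20]{McLean}.
Let $a$ be uniformly positive and piecewise $C^{s,1}$, and let $p\in H^1$.
Suppose that $\Div(a\nabla p)\in H^s$ in each piece, $\jump{a\nabla p\cdot\nu}\in H^{s+1/2}$ on a smooth interface, and $p\in H^{s+3/2}$ on a smooth boundary.
Then $p\in PH^{s+2}$ on smaller neighborhoods, with the corresponding estimate.
The constant depends on $a$ only through its ellipticity and its piecewise $C^{s,1}$ norm.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We treat $s=0$ first and then $s=1$, so we may assume $U\in PH^s_{\rm loc}$ with the required bound.
Cover $\ol{Q_j}$ by finitely many small balls, each contained in $\Omega$ or centered on $\Sigma$.
Every inclusion below comes with a bound by the right-hand side of the lemma.

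\emph{Case a: a ball in $\Omega$.}
Let $(V,a)$ be $(E,\eps G)$ or $(H,G)$, and let $\chi$ be a cutoff.
The Helmholtz decomposition in $\R^3$ gives $\chi V=\Psi+\nabla p$ with $\Psi=\curl(-\Delta)^{-1}\curl(\chi V)$.
As $\curl(\chi V)\in PH^s$, the scalar statement for the Laplacian gives $\Psi\in PH^{s+1}_{\rm loc}$.
Where $\chi=1$ we have $\Div(a\nabla p)=-\Div(a\Psi)$ in the sense of distributions.
Hence $p\in PH^{s+2}_{\rm loc}$ and $V\in PH^{s+1}_{\rm loc}$ there.

\emph{Case b: a ball centered on $\Sigma$.}
Its intersection $O$ with $\Omega$ is disjoint from $\cI$ and star-shaped with respect to a ball.
On such a set every divergence-free field in $H^s$ is the curl of a field in $H^{s+1}$, with a bound \cite{CM}.
Hence $E=\Psi+\nabla p$ and $H=\Xi+\nabla q$ with $\Psi,\Xi\in H^{s+1}(O)$ and $p,q\in H^1(O)$ of mean zero.
The boundary condition becomes
\[
Z\nabla_\Sigma p-\nabla_\Sigma q\times\nu=\Xi\times\nu-Z\Psi_T=:f\in H^{s+1/2}.
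\]
Since $E_T\in L^2(\Sigma)$, the trace of $p$ is locally in $H^1(\Sigma)$.
Taking the surface divergence removes $q$ and leaves the elliptic equation $\Div_\Sigma(Z\nabla_\Sigma p)=\Div_\Sigma f$, with $Z$ bounded in $C^3$.
Interior regularity on $\Sigma$ bounds $p$ locally in $H^{s+3/2}(\Sigma)$ by the $H^{s+1/2}$ norm of $f$ and the $L^2$ norm of $p$.
The boundary condition then gives the same for $q$.
Finally $\Div(\eps G\nabla p)=-\Div(\eps G\Psi)$ and $\Div(G\nabla q)=-\Div(G\Xi)$ lie in $H^s(O)$.
So $p$ and $q$ are in $H^{s+2}$ up to $\Sigma$.
\end{proof}

\section{Can the estimates be improved?}\label{app:sharp}

We consider the straight round fiber: $\kappa=0$, $D$ is the unit disc with polar coordinates $(r,\phi)$, and $\eps=1+\delta$ for $r<1/2$ and $\eps=1$ otherwise.
Then $\cV=0$ and $\eta=\delta+k^{2/3}\delta$.

\begin{theorem}\label{thm:sharp}
There are $c,C>0$ such that the following holds for this fiber.
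\begin{enumerate}[nosep,label=(\roman*),leftmargin=*]
\item If $k^{2/3}\delta\to0$, $L\to\infty$ and $L\le\exp(ck\sqrt\delta)$, then $\Cs(L)/L\to4/\pi$.
\item There is a sequence of pairs $(k,\delta)$ with $k\to\infty$ and $k^{2/3}\delta\le C(\log k)^{2/3}$ such that
\[
\Cs(L)\ge c\,(k/\log k)^{2/3}L\qquad\text{for }1\le L\le k .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We use a standard Agmon estimate.
Let $u$ be a real Dirichlet eigenfunction with $-r^{-1}(ru')'+qu=0$ and $\int u^2r\,dr=1$.
Suppose that $q\ge-q_0$ for $r<1/2$ and $q\ge2\lambda^2$ for $r>1/2$.
Testing with $e^{2\lambda(r-1/2)_+}u$ gives
\begin{equation}\label{eq:agmon}
\int_{r>1/2+s}\big(u'^2+\lambda^2u^2\big)r\,dr\lesssim q_0e^{-2\lambda s}\qquad(s\ge0).
\end{equation}

\emph{Proof of (i):}
The upper bound is \eqref{eq:goal}.
The hypotheses imply $k\sqrt\delta\to\infty$ and $k\to\infty$.
Let $-\beta^2$ be the lowest Dirichlet eigenvalue of $-\Delta-k^2\eps$ on functions $u(r)e^{i\phi}$ in $D$.
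A fixed trial function supported in the core shows that
\[
\int(u'^2+u^2/r^2)\,r\,dr\le k^2(1+\delta)-\beta^2\le C .
\]
So we may take $\beta>0$ with $\beta/k\to1$, and \eqref{eq:agmon} applies with $q_0=C$ and $\lambda=k\sqrt\delta/2$.
Let $\chi(r)$ equal one for $r\le3/4$ and zero near $r=1$.
Define the profile $\Psi$ by
\[
e^{i\beta z}\Psi=(E,\curl E/(ik)),\qquad E=\chi u\,e_\phi\,e^{i\beta z},
\]
and rescale it to $\|\Psi\|_D=1$.
Its magnetic part is proportional to $-(\beta/k)\chi u\,e_r+(ikr)^{-1}(r\chi u)'e_3$.
Hence $\|\Psi-\Pi^+\Psi\|_D\to0$.
By \eqref{eq:agmon}, $(\cC-ikM)(e^{i\beta z}\Psi)=e^{i\beta z}\Psi_0$ with $\|\Psi_0\|_D=o(1/L)$ if $c$ is small.

Let $\alpha(z):=\sin\frac{\pi(z+L)}{4L}$ on $(-L,L)$, $\alpha(z):=2-z/L$ on $[L,2L)$, and $\alpha:=0$ elsewhere.
Then
\[
A(\alpha e^{i\beta z}\Psi)=F_1+F_2+\alpha e^{i\beta z}\Psi_0,
\]
where $F_1$ and $F_2$ are the parts of $\alpha'e^{i\beta z}J\Psi$ in $z<L$ and $z>L$.
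By Theorem~\ref{thm:uniform}, the last term generates a field of norm $o(L^{1/2})$ on $D\times(-L,L)$.

The same holds for $F_2$.
Indeed, $\|F_2\|\le L^{-1/2}$, and $\|F_2^-\|=o(L^{-1/2})$ because $e^{i\beta h}\to i$.
Moreover $\int_{-L}^L\av{F_2^+}\le C_\sigma L^{-1/2}$.
Apply \eqref{eq:oneway} on the interval $(-L,2L)$, restrict to $(-L,L)$ and use \eqref{eq:averages}.
This bounds the field by $(C\theta+o(1))L^{1/2}$ for every $\theta>0$.

Thus $U:=A^{-1}F_1$ equals $\alpha e^{i\beta z}\Psi$ on $D\times(-L,L)$ up to an error of norm $o(L^{1/2})$.
The reflection $\cR$ exchanges the ranges of $\Pi^+$ and $\Pi^-$.
Therefore, on $D\times(-L,L)$,
\[
\|U+\cR U\|^2=(2+o(1))L,\qquad \|F_1+\cR F_1\|^2=(2+o(1))\Big(\frac\pi{4L}\Big)^2L .
\]
The lower bound follows from Lemma~\ref{lem:reflect}.

\emph{Proof of (ii):}
For large $n\in\mathbb N$ let $\delta:=(C_0\log n/n)^{2/3}$ and $r_1:=\frac12(1+\delta/8)$.
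Let $k^2$ be the lowest Dirichlet eigenvalue of $-\Delta\psi=k^2\eps\psi$ on functions $u(r)e^{in\phi}$ in the disc $r<r_1$.
A trial function supported in a ring of width $n^{-2/3}$ just inside the core gives
\[
n^2/r_1^2\le k^2(1+\delta)\le4n^2(1+Cn^{-2/3}).
\]
So $k/n\to2$.
Since $n^{2/3}\delta\to\infty$, we also have $n^2/r^2-k^2\ge2n^2\delta$ on $(1/2,r_1)$ for large $n$.
Hence \eqref{eq:agmon} applies with $q_0=2k^2$, $\lambda=n\sqrt\delta$ and $s=\delta/32$, for which $e^{-\lambda s}=n^{-C_0/32}$.
Cut the eigenfunction off smoothly between $r=1/2+s$ and $r=r_1$, and fix $C_0$ large.
We obtain $\psi\in H^2(D)$ with compact support and
\[
\|\psi\|_D=1,\qquad \|\nabla\psi\|_D\lesssim k,\qquad \|\Delta\psi+k^2\eps\psi\|_D\le k^{-1}.
\]
Let $\alpha(z):=\sin^2(\pi z/L)$ on $(0,L)$, extended by zero, and put
\[
E:=\alpha\psi\,e_3+\frac{\alpha'\nabla\psi}{k^2(1+\delta)},\qquad H:=\frac{\alpha}{ik}\nabla\psi\times e_3 .
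\]
The field $U=(E,H)$ satisfies the boundary conditions of \eqref{eq:problem}, and a direct computation gives
\[
AU=\Big(\frac ik\Big[\Big(1-\frac{\eps}{1+\delta}\Big)\alpha'\nabla\psi-\alpha(\Delta\psi+k^2\eps\psi)e_3\Big],\ \frac{\alpha''\,e_3\times\nabla\psi}{k^2(1+\delta)}\Big).
\]
For $1\le L\le k$ we conclude that $\|AU\|/\|U\|\lesssim\delta/L+k^{-2}+1/(kL^2)\lesssim\delta/L$.
Thus $\Cs(L)\gtrsim L/\delta$, which is the claim.
\end{proof}

\end{document}
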